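\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A semicircle law for the ends of a polymer at its collapse point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a simple random walk on $\ZZ$ which is penalised for self-intersections and rewarded for nearest neighbour contacts, at the critical point where the two effects balance. Van der Hofstad, Klenke and K\"onig showed that the local times of this polymer form a parabola whose width has order $n^{1/2}(\log n)^{-1/4}$. We determine the limit law of the end-to-end distance. The two ends of the path are asymptotically independent, and each follows the semicircle law on the range. We also obtain a local limit theorem in total variation and the exact asymptotics of the mean square displacement. The proof compares the cost of the local times between the two ends with their cost beyond the ends, and shows that at the critical point the difference is negligible.
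\end{abstract}

\section{Introduction}

Let $(S_k)_{0\leq k\leq n}$ be a simple random walk on $\ZZ$ started at $0$, and let $\ell_x$ be its number of visits to $x$. Given $\beta,\gamma>0$, we give the path the energy
\begin{align}
H=\beta\sum_{i,j=0}^n\one_{\{S_i=S_j\}}-\frac{\gamma}{2}\sum_{i,j=0}^n\one_{\{|S_i-S_j|=1\}}
=(\beta-\gamma)\sum_x\ell_x^2+\frac{\gamma}{2}\sum_x(\ell_x-\ell_{x-1})^2 .
\end{align}
The polymer measure $\QQ_n$ has density $\ee^{-H}/Z_n$ with respect to the law of the walk, and we write $\ex_n$ for its expectation. Repulsion tends to stretch the path and attraction tends to fold it up, so one expects a collapse when $\gamma$ passes $\beta$.

Van der Hofstad and Klenke \cite{HK} proved that for $\gamma>\beta$ the polymer stays in a bounded region. For $\gamma\leq\beta-\frac12\log2$ they proved that the end-to-end distance grows linearly and obeys a central limit theorem. They left the remaining values open, the critical value $\gamma=\beta$ among them. That value was taken up by van der Hofstad, Klenke and K\"onig \cite{HKK}, who found the length scale, the asymptotics of $\log Z_n$, the size of the range and the shape of the local times. Set
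\begin{align}
\alpha=\alpha_n=n^{1/2}(\log n)^{-1/4},\qquad \rho=(72\beta)^{1/4},\qquad P(u)=6u(1-u)\one_{[0,1]}(u).
\end{align}
Then the range has length close to $\rho\alpha$, and the local times on it look like the parabola $P$. This description does not say where in the range the path begins and ends. To our knowledge the limit law of $S_n/\alpha$ has remained open, and the purpose of this paper is to find it.

Our starting point is an idea from Mottram's study \cite{Mottram} of a Brownian path of fixed duration whose local time is bounded by $1$, a model introduced by Benjamini and Berestycki \cite{BB}. The Ray--Knight theorems split the local time profile into an inner part, lying between the two ends of the path, and two outer parts. Mottram computes a Donsker--Varadhan cost for each type and finds that the outer parts are strictly more expensive. This is what drives the ends of the path apart.

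We make the same comparison at $\gamma=\beta$, and it has the opposite outcome. An edge which is crossed $m$ times costs only $O(1/m)$ more in an outer part than in the inner part. Here there are about $\alpha$ edges and $m$ is about $n/\alpha$, so the total difference has order $(\log n)^{-1/2}$. The ends are therefore free to move through the range. What survives is a factor $\sqrt{\ell_x}$ at each site $x$ where the type changes, and the square root of a parabola is a semicircle. Let $U$ and $U'$ be independent random variables with density
\begin{align}
f(u)=\frac{8}{\pi}\sqrt{u(1-u)}\,\one_{[0,1]}(u).
\end{align}

\begin{theorem}\label{thm:main}
Let $\gamma=\beta>0$. Under $\QQ_n$, as $n\longrightarrow\infty$,
\begin{align}
\frac{1}{\rho\alpha_n}\Big(\min_{k\leq n}S_k,\ \max_{k\leq n}S_k,\ S_n\Big)\longrightarrow(-U,\ 1-U,\ U'-U)\quad\text{in distribution.}
\end{align}
\end{theorem}

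\begin{remark}
The theorem also identifies the random translation of the profile. Together with Lemma \ref{lem:regular} it shows that $u\mapsto\rho\alpha n^{-1}\ell_{\lfloor\rho\alpha u\rfloor}$ converges in law to $u\mapsto P(u+U)$.
\end{remark}

Our argument controls the ends of the path site by site, and so it gives more than weak convergence.

\begin{theorem}\label{thm:local}
Let $\gamma=\beta>0$ and let $g$ be the density of $U'-U$. As $n\longrightarrow\infty$,
\begin{align}
\sum_{k\equiv n\ (\mathrm{mod}\ 2)}\Big|\QQ_n(S_n=k)-\frac{2}{\rho\alpha_n}\,g\Big(\frac{k}{\rho\alpha_n}\Big)\Big|\longrightarrow0
\qquad\text{and}\qquad
\ex_n(S_n^2)\sim\sqrt{\frac{9\beta}{8}}\,\frac{n}{\sqrt{\log n}} .
\end{align}
\end{theorem}

\subsection{The ends of other self-attracting paths}

It is a familiar principle that the ends of a confined path are distributed like a ground state, while its occupation density is the square of that ground state. Results of this kind are known for the one-dimensional Wiener sausage \cite{Schmock}, for mean-field self-attracting walks \cite{BS} and for the mean-field polaron \cite{BKM}. In those models the shape is selected by the Donsker--Varadhan cost of the occupation measure. Here that cost has order $n/\alpha^2=\sqrt{\log n}$, which is tiny compared with $-\log Z_n\asymp\alpha\log n$, and the interaction constrains the local time at every site. So the principle has to be proved in a different way. For background on polymer collapse see \cite[Chapter 6]{dH} and \cite{BSW}.

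\subsection{Outline of the paper}

Section \ref{sec:prelim} expresses $\QQ_n$ in terms of edge crossings. In Section \ref{sec:cost} we estimate the cost of a profile. The parabolic shape and the size of the range found there are due to \cite{HKK}, but we need further information, especially near the boundary of the range, and so we give complete proofs. Theorems \ref{thm:main} and \ref{thm:local} are proved in Sections \ref{sec:main} and \ref{sec:local}. Section \ref{sec:window} contains a conjecture about the neighbourhood of the critical point.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:window} we take $\gamma=\beta$, and $n$ is large. The letters $c$ and $C$ denote positive constants which depend only on $\beta$ unless we say otherwise. We write $L=n/\alpha=\alpha\sqrt{\log n}$ and $\nabla\ell_x=\ell_x-\ell_{x-1}$, so that $H=\frac\beta2\sum_x(\nabla\ell_x)^2$.

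\subsection{Local times via edge crossings}

Translate the path so that its range is $\{0,\ldots,R\}$, and let $s$ and $t$ be its first and last positions. Let $m_e$ be the number of crossings of the edge $e=\{e-1,e\}$, in either direction. We call $\xi=(R,m,s,t)$ a \emph{configuration} if $s,t\in\{0,\ldots,R\}$ and $m_1,\ldots,m_R$ are positive integers, with $m_e$ odd exactly when $e$ separates $s$ from $t$. The odd edges form the inner part and the even edges form the outer parts. The length of $\xi$ is $|\xi|=\sum_em_e$. Put $m_e=0$ for other $e$, $\iota_x=\one_{\{x=s\}}+\one_{\{x=t\}}$ and $X_x=m_{x+1}-m_x$. Then
\begin{align}
2\ell_x=m_x+m_{x+1}+\iota_x,\qquad X_x+X_{x-1}=m_{x+1}-m_{x-1}=2\nabla\ell_x-\nabla\iota_x. \label{eq:basic}
\end{align}
In particular $\ell$, $s$ and $t$ determine $m$.

Set $\kappa(m)=\lfloor m/2\rfloor!\,(\lceil m/2\rceil-1)!$. Let $i_x=\lfloor m_x/2\rfloor$ for $x\leq t$ and $i_x=\lceil m_x/2\rceil-1$ for $x>t$. Let $j_x=\lceil m_{x+1}/2\rceil-1$ for $x<t$ and $j_x=\lfloor m_{x+1}/2\rfloor$ for $x\geq t$. The following is a form of Knight's theorem \cite{Knight}, which has been a standard tool for one-dimensional polymers since \cite{GH}.

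\begin{lemma}
We have $i_x+j_x=\ell_x-1$, and the number of paths with configuration $\xi$ is
\begin{align}
N(\xi)=\prod_{x=0}^R\binom{i_x+j_x}{i_x}=\frac{\prod_{x=0}^R(\ell_x-1)!}{\prod_{e=1}^R\kappa(m_e)} .\label{eq:count}
\end{align}
\end{lemma}

\begin{proof}
The edge $e$ is crossed $\lceil m_e/2\rceil$ times towards $t$ and $\lfloor m_e/2\rfloor$ times away from $t$. The last exit from each $x\neq t$ points towards $t$. Apart from these last exits there are $i_x$ left exits and $j_x$ right exits from $x$, and we claim that they may be ordered freely. Fix the orders and follow them from $s$. The walk can only stop at $t$, after using every entry into $t$. These entries include the last exits from the neighbours of $t$, so those sites have used all their exits and hence all their entries. Continuing outwards, every exit has been used.
\end{proof}

Let $p(i,j)=\binom{i+j}{i}2^{-i-j-1}$, so that $p(i,j)\leq\frac12$ and $\sum_{j\geq0}p(i,j)=1$. Define the \emph{costs}
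\[
b_x=-\log p(i_x,j_x),\qquad A=H+\sum_{x=0}^Rb_x,\qquad A_x=\frac\beta2\sum_{y\leq x}(\nabla\ell_y)^2+\sum_{0\leq y<x}b_y .
\]
If $|\xi|=n$ then $\QQ_n(\xi)=w(\xi)/Z_n$, where $w(\xi)=2^{-|\xi|}N(\xi)\ee^{-H}=2\ee^{-A}$. By \eqref{eq:count}, $w$ is invariant under reflection of the range and under exchange of $s$ and $t$. Since $|X_x-2(j_x-i_x)|\leq2$, Stirling's formula gives
\begin{align}
\frac{cX_x^2-C}{\ell_x}\leq b_x-\tfrac12\log(2\pi\ell_x)\leq\frac{C(X_x^2+1)}{\ell_x},\qquad b_x\asymp\log(2\ell_x)+\frac{X_x^2}{\ell_x}, \label{eq:b}
\end{align}
where the last relation also uses $b_x\geq\log2$.

\subsection{Changing a configuration}

\begin{lemma}\label{lem:change}
Let $\xi$ and $\xi'$ have the same $R$ and $t$. Put $\theta=m'-m$, and suppose that $m'_e\geq m_e/3$ for all $e$. Then
\[
\log\frac{w(\xi')}{w(\xi)}=H(\xi)-H(\xi')+M+O\Big(\sum_e\frac{\theta_e^2}{m_e}\Big),
\]
where, omitting terms in which $\theta$ vanishes,
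\begin{align}
M&=\sum_x(\ell'_x-\ell_x)\log\ell_x-\sum_e\theta_e\log m_e \label{eq:M1}\\
&=\frac12\log\frac{\ell_{s'}}{\ell_s}+\frac12\sum_x\Big(\theta_x\log\frac{\ell_x}{m_x}+\theta_{x+1}\log\frac{\ell_x}{m_{x+1}}\Big). \label{eq:M2}
\end{align}
\end{lemma}

\begin{proof}
Increasing $m$ by $1$ multiplies $2^m\kappa(m)$ by $2\lceil m/2\rceil\in\{m,m+1\}$, and increasing $\ell$ by $1$ multiplies $(\ell-1)!$ by $\ell$. By \eqref{eq:basic} we have $\ell'_x\geq\ell_x/6$, $|\ell'_x-\ell_x|\leq|\theta_x|+|\theta_{x+1}|$ and $m_x,m_{x+1}\leq2\ell_x$. This gives \eqref{eq:M1} with the stated error, and \eqref{eq:M2} follows from \eqref{eq:basic}.
\end{proof}

The error term contains the whole difference between inner and outer edges. We shall use two special cases. For sites $x<y$ of the same parity define
\[
G(x,y)=\log\frac{m_{x+2}\,m_{x+4}\cdots m_y}{m_{x+1}\,m_{x+3}\cdots m_{y-1}},\qquad
\Lambda(x,y)=G(x,y)-\frac12\log\frac{\ell_y}{\ell_x},\qquad
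\sigma(x,y)=\sum_{x<e\leq y}\frac1{m_e}.
\]
We extend $G$ and $\Lambda$ antisymmetrically and $\sigma$ symmetrically. Both $G$ and $\Lambda$ are additive along a parity class. Put $u_x=\ell_x-\frac12(\ell_{x-1}+\ell_{x+1})$, and note that $H$ depends on $\ell_x$ only through the term $\beta u_x^2$.

First, we may move the starting point to a site $y$ of the same parity while keeping $\ell$ and $t$. This changes $m_e$ alternately by $\pm1$ between $s$ and $y$. If $m_e\geq2$ there, the result $\xi^{[y]}$ is a configuration and \eqref{eq:M1} gives
\begin{align}
\log\frac{w(\xi^{[y]})}{w(\xi)}=G(s,y)+O(\sigma(s,y)). \label{eq:move}
\end{align}
Second, we may \emph{transfer} $k$ units of local time from $x$ to another site $y$ of the same parity while keeping $s$ and $t$. This changes $m_e$ alternately by $\pm2k$ between $x$ and $y$. If $m_e\geq3k$ there, the result $\xi'$ is a configuration of the same length and
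\begin{align}
\log\frac{w(\xi')}{w(\xi)}=-2k\Lambda(x,y)+2\beta k(u_x-u_y-k)+O(k^2\sigma(x,y)). \label{eq:transfer}
\end{align}
In view of \eqref{eq:move}, the semicircle law comes down to showing that $\Lambda$ is close to $0$. We shall read this off from \eqref{eq:transfer}.

\subsection{Summing over profiles}

The \emph{left piece} of $\xi$ at $x$ consists of $x$, the numbers $m_1,\ldots,m_{x+1}$, and the positions of those of $s$ and $t$ which are at most $x$. It determines $A_x$.

\begin{lemma}\label{lem:sum}
For each $\eta\in(0,1)$ there is a $\zeta>0$ such that, with $\psi_x=\log(1+\zeta\ee^{b_x})$,
\begin{align}
\sum_{\xi}w(\xi)\exp\Big((1-\eta)H+\sum_{x=0}^R\psi_x\Big)<\infty, \label{eq:sum1}
\end{align}
where the sum is over configurations of all lengths. Moreover there is a $c_0>0$ such that
\begin{align}
\sum_{\textnormal{left pieces}}\ee^{-(1-c_0)A_x}<\infty. \label{eq:sum2}
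\end{align}
\end{lemma}

\begin{proof}
Since $p\leq\frac12$, we have $\sum_jp(i,j)\ee^{-\eta\beta(j-k)^2/2}\leq\frac12(1+\ee^{-\eta\beta/2})$ for all $i\geq0$ and $k\in\ZZ$. So for small $\zeta$ there is a $q<1$ with
\[
\sum_{j\geq0}\big(p(i,j)+\zeta\big)\ee^{-\eta\beta(j-k)^2/2}\leq q .
\]
Fix the positions of $s$ and $t$, and hence the parities of the $m_e$. Given $m_1,\ldots,m_x$, the number $i_x$ is determined, the map $m_{x+1}\mapsto j_x$ is injective, and $\nabla\ell_x=j_x-k$ for a known $k$. Also $\ee^{\psi_x-b_x}=p(i_x,j_x)+\zeta$. Summing over the edges from right to left, each site contributes a factor of at most $q$. Thus \eqref{eq:sum1} is at most $2\sum_R(R+1)^2q^{R+1}$.

Now take $\eta=\frac12$. As $b_y\geq\log2$, there is a $c_0\in(0,\frac12)$ with $\psi_y\geq c_0b_y$, and then
\[
(1-c_0)A_x\geq\frac\beta4\sum_{y\leq x}(\nabla\ell_y)^2+\sum_{y<x}(b_y-\psi_y).
\]
The sum over $m_{x+1}$ contributes a constant, and so \eqref{eq:sum2} is at most $C\sum_x(x+2)^2q^x$.
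\end{proof}

\section{Estimating the cost of a local time profile}\label{sec:cost}

This section proves three lemmas, of which only the last is needed later. Write
\[
\lambda=(\log n)^{3/5}\qquad\text{and}\qquad d(x)=\min\{x,R-x\}.
\]

\begin{lemma}\label{lem:shape}
There is a constant $C_1$ with the following property. For $\delta\in(0,1)$ let $\Sh_\delta$ be the event that $A\leq C_1\alpha\log n$, that $\max_x|X_x|\leq n^{2/5}$, and that for some real $z$
\[
\sup_{x\in\ZZ}\Big|\frac{\ell_x}{L}-\frac1\rho P\Big(\frac{x-z}{\rho\alpha}\Big)\Big|\leq\delta .
\]
Then $\QQ_n(\Sh_\delta)\geq1-\ee^{-c(\delta)\alpha\log n}$ for all large $n$.
\end{lemma}

\begin{lemma}\label{lem:ratio}
If $k$ is even and $|k|\leq n/2$, then $Z_{n+k}\leq Z_n\exp\big(C\sqrt{\log n}\,(1+|k|/\alpha)\big)$.
\end{lemma}

\begin{lemma}\label{lem:regular}
There are constants $c,C$ and a sequence $\delta_n\longrightarrow0$ for which the event $\GG$ defined by the following conditions has $\QQ_n(\GG)\geq1-\ee^{-c\lambda}$.
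\begin{itemize}
\item[\textnormal{(G1)}] $A\leq C\alpha\log n$ and $\max_x|X_x|\leq n^{2/5}$.
\item[\textnormal{(G2)}] $|R/(\rho\alpha)-1|\leq\delta_n$, and $|R\ell_x/n-P(x/R)|\leq\delta_n$ for all $x$.
\item[\textnormal{(G3)}] $m_e\geq c\,d(e)\sqrt{\log d(e)}$ whenever $d(e)\geq5\lambda$.
\item[\textnormal{(G4)}] $\sum_{y\leq x}(\nabla\ell_y)^2\leq Cx\log n$ for all $x\geq1$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:shape}}

Take $R\sim\rho\alpha$ with the parity of $n$, and take $s=0$ and $t=R$. Choose odd numbers $m_e=\frac n{R+1}P(\frac e{R+1})+O(1)$ with sum $n$. For this configuration $H=(6\beta\rho^{-3}+o(1))\alpha\log n$, and \eqref{eq:b} gives $b_x\leq(\frac14+o(1))\log n$. Since $6\beta\rho^{-3}+\rho/4=\rho/3$, we obtain $\log Z_n\geq-(\rho/3+o(1))\alpha\log n$. By \eqref{eq:sum1} and Markov's inequality, for each fixed $\eta$ we have
\begin{align}
(1-\eta)H+\sum_x\psi_x\leq(\rho/3+\eta)\,\alpha\log n \label{eq:markov}
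\end{align}
with probability at least $1-\ee^{-\eta\alpha\log n/2}$. We assume this both for $\eta=\frac12$ and for a small $\eta$.

The first choice gives $A\leq C_1\alpha\log n$. Hence $R\leq C\alpha\log n$ and $\max|\nabla\ell_x|=o(L)$, and at most $C\alpha$ sites have $\ell_x>n^{1/4}$. Let $\varphi$ be the linear interpolation of $\varphi(x/\alpha)=(\ell_x/L-\eta)_+$. The bounds just obtained show that $|\int\varphi-1|\leq C\eta$. Each lattice interval on which $\varphi$ is not identically zero has endpoints with $\ell_x\geq\eta L/2$, and at such sites $\psi_x\geq\frac14\log n-C(\eta)$. So \eqref{eq:markov} gives
\[
J(\varphi):=\frac\beta2\int(\varphi')^2+\frac14\,|\{\varphi>0\}|\leq\frac\rho3+C\eta .
\]
Consider a component of $\{\varphi>0\}$ with length $r$ and mass $\mu$. Let $\Pi$ be the parabola of mass $\mu$ which vanishes at its ends. Integration by parts shows that the component contributes
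\[
\frac{6\beta\mu^2}{r^3}+\frac r4+\frac\beta2\int\big((\varphi-\Pi)'\big)^2\geq\frac\rho3\sqrt\mu
\]
to $J(\varphi)$, and the first two terms are minimised only at $r=\rho\sqrt\mu$. Thus $\sum\sqrt\mu\leq1+C\eta$ while $\sum\mu\geq1-C\eta$. It follows that, as $\eta\longrightarrow0$, one component has $\mu\longrightarrow1$, $r\longrightarrow\rho$ and $\int((\varphi-\Pi)')^2\longrightarrow0$, while the total contribution of the others tends to $0$. By the Cauchy--Schwarz inequality $\varphi$ is then uniformly close to a translate of $\rho^{-1}P(\cdot/\rho)$.

Finally $\max\ell_x\leq CL$, so \eqref{eq:b} gives $\sum X_x^2\leq n^{1+o(1)}$. By \eqref{eq:basic} we have $\big||X_x|-|X_{x-1}|\big|\leq2|\nabla\ell_x|+|\nabla\iota_x|$. Therefore
\[
\max_xX_x^2\leq\sum_x|X_x^2-X_{x-1}^2|\leq C\Big(\sum_xX_x^2\Big)^{1/2}(H+1)^{1/2}\leq n^{3/4+o(1)}. \tag*{$\square$}
\]

\subsection{Proof of Lemma \ref{lem:ratio}}

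We first record a consequence of \eqref{eq:b}. Assume (G1), and let $I$ be a set of sites on which $\ell_x\geq cL$. Then $m_x/\ell_x$ and $m_{x+1}/\ell_x$ tend to $1$ uniformly on $I$. Since $m_xm_{x+1}=(\ell_x-\iota_x/2)^2-X_x^2/4$, we get
\begin{align}
\sum_{x\in I}\Big|\log\frac{\ell_x^2}{m_xm_{x+1}}\Big|\leq\frac CL\sum_xb_x\leq C\sqrt{\log n}. \label{eq:middle}
\end{align}

It is enough to prove that $Z_{n+k}\geq\ee^{-C\sqrt{\log n}}Z_n$ for even $k$ with $0<|k|\leq\rho\alpha/8$, because the lemma then follows by passing from $n+k$ to $n$ in steps. Fix a small $\delta$ and let $\xi\in\Sh_\delta$. For $v\in[z+\rho\alpha/4,z+\rho\alpha/2]$, add $2\,\mathrm{sgn}(k)$ to $m_e$ for $v<e\leq v+|k|/2$. By \eqref{eq:M2} and \eqref{eq:middle}, both $M$ and the error in Lemma \ref{lem:change} are $O(\sqrt{\log n})$. The energy changes by $O(1)$ plus a combination of the four gradients at $v$, $v+1$, $v+|k|/2$ and $v+|k|/2+1$. Since $H\leq C\alpha\log n$, this change is $O(\sqrt{\log n})$ for at least $c\alpha$ values of $v$. Each new configuration arises from at most $R+1\leq C\alpha\log n$ pairs $(\xi,v)$. Hence
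\[
Z_{n+k}\geq\frac c{\log n}\,\ee^{-C\sqrt{\log n}}\,\QQ_n(\Sh_\delta)\,Z_n. \tag*{$\square$}
\]

\subsection{Proof of Lemma \ref{lem:regular}}

The idea is that a profile can climb from $0$ to height $h$ at a cost of order $\Phi(h)=h\sqrt{\log2h}$, so a left piece which costs much more is unlikely. Put $T_x=\sum_{e<x}m_e$, and call a site $x\geq1$ \emph{calm} if $|X_x|\leq\ell_x^{7/10}$.

\begin{claim}\label{claim:calm}
There are constants $K$ and $\delta_0>0$ such that, with probability at least $1-\ee^{-c\lambda}$, every calm site $x$ with $T_x\leq\delta_0n$ and $\ell_x\leq\delta_0L$ satisfies $A_x\leq\max\{\lambda,K\Phi(\ell_x)\}$.
\end{claim}

\begin{proof}[Proof of Claim]
Consider a left piece at $x$ which violates this statement. We begin by bounding its length. Let $\bar h=\max_{y<x}\ell_y$. At most $CA_x/\log2\bar h$ sites $y<x$ have $\ell_y\geq\bar h/2$, and the profile must climb from below $\bar h/2$ to $\bar h$ across such sites. The Cauchy--Schwarz inequality gives $\Phi(\bar h)\leq CA_x$. Since $\ell_y\leq C\bar hb_y/\log2\bar h$ for $y<x$, we deduce that
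\[
T_x\leq\sum_{y<x}\ell_y\leq CA_x^2(\log A_x)^{-3/2}.
\]
If $A_x\geq n^{1/4}$ we take the geometric mean of this bound and $T_x\leq\delta_0n$, and otherwise we use it directly. In both cases
\begin{align}
\sqrt{\log n}\;T_x/\alpha\leq C\sqrt{\delta_0}\,A_x. \label{eq:mass}
\end{align}

Now let $h=\ell_x$ and $r=\lceil h/\sqrt{\log2h}\rceil+2$. Replace the edges $e<x$ by $r-1$ new edges. The new edge $j$ steps to the left of the edge $x$ is given a positive crossing number of the required parity, within $O(1)$ of
\[
h\Big(1-\frac jr\Big)-\frac{(-1)^jX_x}{2}\Big(1-\frac j{\sqrt h}\Big)_+ .
\]
Any end of the path which lay to the left of $x$ is placed at the first or second new site. We choose between these so that the new edges have total length $T'\equiv T_x\pmod2$, which is automatic if there is no such end.

Within distance $\sqrt h+1$ of $x$, the new gradients are $O(\sqrt{\log2h}+|X_x|/\sqrt h)$ and the new site costs are $O(\log2h+X_x^2/h)$. Further away they are $O(\sqrt{\log2h})$ and $O(\log2h)$. So the new left piece costs at most $C(r\log2h+X_x^2/\sqrt h)\leq C\Phi(h)$, and the rest of the cost, $A-A_x$, is unchanged. Also $T'\leq Ch^2/\sqrt{\log2h}$. As $h\leq\delta_0L$, for small $\delta_0$ this gives $T'\leq n/2$ and $\sqrt{\log n}\,T'/\alpha\leq C\Phi(h)$.

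For a fixed left piece the replacement is an injection into the configurations of length $n+T'-T_x$. By Lemma \ref{lem:ratio} and \eqref{eq:mass}, the probability of seeing this left piece is therefore at most
\[
\exp\big(-A_x+C\Phi(h)+C\sqrt{\log n}+C\sqrt{\delta_0}A_x\big)\leq\ee^{-(1-c_0/2)A_x}\leq\ee^{-c_0\lambda/2}\,\ee^{-(1-c_0)A_x},
\]
provided that $K$ is large and $\delta_0$ is small. Summing with \eqref{eq:sum2} proves the claim.
\end{proof}

Choose $\delta_1>0$ so small that, on $\Sh_\delta$ with $\delta$ much smaller than $\delta_1$, every $x\leq z+2\delta_1\alpha$ has $T_x\leq\delta_0n$ and $\ell_x\leq\delta_0L$. This is possible because all but $C\delta n$ of the local time lies in $[z,z+\rho\alpha]$. The constants below do not depend on $\delta$.

\begin{claim}\label{claim:all}
On the intersection of $\Sh_\delta$ with the event of Claim \ref{claim:calm}, we have
\[
A_x\leq\max\{\lambda,C\Phi(m_x)\}\qquad\text{for all }1\leq x\leq z+\delta_1\alpha .
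\]
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $A_x>\lambda$, and let $y\geq x$ be the first calm site. By \eqref{eq:b}, a site $v$ which is not calm has $b_v\geq c\ell_v^{2/5}$. The sites in $[z+\delta_1\alpha,z+2\delta_1\alpha]$ have $\ell_v\geq cL$, and $A\leq C_1\alpha\log n$, so one of them is calm. Hence Claim \ref{claim:calm} applies to $y$, and $\lambda<A_y\leq K\Phi(\ell_y)$. In particular $\ell_y$ is large and $m_y,m_{y+1}\geq\ell_y/2$.

Let $v_0\geq x$ be minimal such that $\ell_v\geq\ell_y/2$ on $[v_0,y]$. Then $y-v_0\leq CA_y\ell_y^{-2/5}$, and so
\[
\sum_{v=v_0}^y|\nabla\ell_v|\leq C\sqrt{(y-v_0+1)A_y}=o(\ell_y).
\]
This forces $v_0=x$. By \eqref{eq:basic}, $m_x$ is within $o(\ell_y)$ of either $m_y$ or $m_{y+1}$. Thus $m_x\geq\ell_y/3$ and $A_x\leq A_y\leq C\Phi(m_x)$.
\end{proof}

We can now finish the proof. Let $1\leq x\leq z+\delta_1\alpha$. Since $A_x\geq x\log2$, Claim \ref{claim:all} gives $m_x\geq\sqrt x$ for $x\geq2\lambda$. Then \eqref{eq:b} gives $A_x\geq cx\log x$ for $x\geq4\lambda$, and a second application of the claim gives $m_x\geq cx\sqrt{\log x}$. Taking $x=\lfloor z\rfloor$, where $\ell_x\leq\delta L$, we see that $z\leq C\delta\alpha$. We also have $z\geq-C\delta\alpha$, because $\ell$ vanishes on the negative integers. Next, $m_x\leq2\ell_x\leq C\sqrt{xA_x}$ by the Cauchy--Schwarz inequality, and so Claim \ref{claim:all} yields $A_x\leq Cx\log n$.

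By reflection the same conclusions hold at the right end of the range. Between the two end zones we have $m_x\geq cL$ and $A_x\leq C_1\alpha\log n$. This proves (G1), (G3) and (G4), and it proves (G2) with $C\delta$ in place of $\delta_n$. It remains to let $\delta$ tend to $0$ sufficiently slowly. \hfill$\square$

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $D=\alpha\exp(-(\log n)^{9/10})$, and call $\{x:d(x)>D\}$ the \emph{core} of the range. The proof has three steps. We show first that the path starts in the core. We then show that, across short blocks in the core, local time can be added or removed at no cost on average. Finally we use this to prove that $\Lambda$ is small.

\subsection{The path starts in the core}

\begin{lemma}\label{lem:dip}
With probability tending to $1$, we have $u_x\geq-(\log n)^{17/20}$ for all $0\leq x\leq D$.
\end{lemma}

\begin{proof}
We work on $\GG$. For $x\leq10\lambda$, (G4) gives $|u_x|\leq C(\log n)^{4/5}$. Suppose then that the bound fails at some $x\in(10\lambda,D]$. By (G4) there are sites $x_1\in[x/2,x)$ and $x_2\in(x,2x]$, with the parity of $x$, at which $|u|\leq C\sqrt{\log n}$. Let $y$ maximise $G(x,\cdot)$ over the sites of this parity in $[x_1,x_2]$, so that $G(x,y)\geq0$. If $y$ is neither $x_1$ nor $x_2$, then $m_{y+2}\leq m_{y+1}$ and $m_{y-1}\leq m_y$, and \eqref{eq:basic} gives $u_y\geq-1$. So in every case $u_y\geq-C\sqrt{\log n}$, and $y\neq x$.

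Transfer $k=\lceil(\log n)^{1/4}\rceil$ units from $y$ to $x$. By (G3) this is allowed and $\sigma(x,y)\leq C$. By (G3) and (G4) we have $\ell_x\geq cx$ and $\ell_y\leq Cx\sqrt{\log n}$, whence
\[
-2\Lambda(y,x)=2G(x,y)+\log(\ell_x/\ell_y)\geq-C\log\log n .
\]
Thus \eqref{eq:transfer} shows that the weight is multiplied by at least $\exp(c(\log n)^{11/10})$. Each configuration has at most $n^2$ preimages under this map, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:core}
$\QQ_n(d(s)\leq D)\longrightarrow0$.
\end{lemma}

\begin{proof}
By reflection it is enough to consider configurations in $\GG$ which have $s\leq D$ and satisfy the bound of Lemma \ref{lem:dip}. For an integer $v\in[R/4,R/3]$ we have two ways of moving the start to the middle of the range.
\begin{itemize}
\item[(I)] Take $s'=2v-s$, with $\theta_e=1$ for $s<e\leq v$ and $\theta_e=-1$ for $v<e\leq s'$.
\item[(II)] Take $s'=2v+s$, with $\theta_e=2$ for $1\leq e\leq s$, $\theta_e=1$ for $s<e\leq v$ and $\theta_e=-1$ for $v<e\leq s'$.
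\end{itemize}
Both reverse the parity of exactly the edges between $s$ and $s'$, and both give configurations of length $n$.

Consider \eqref{eq:M2}. The first term is at least $-C$. A site $x<v$ with $\theta_x=\theta_{x+1}$ makes a non-negative contribution, because $\ell_x^2\geq m_xm_{x+1}$. There are at most two other sites $x<v$, and each contributes at least $-C$. By \eqref{eq:middle} the sites in $[v,s']$ contribute $O(\sqrt{\log n})$. So $M\geq-C\sqrt{\log n}$. The error in Lemma \ref{lem:change} is $O(\sum_e1/m_e)$, which is $O(\lambda)$ by (G3).

Write $E=\nabla\ell_{s'}-\nabla\ell_v-\nabla\ell_{v+1}$. Under (I) the energy increases by $\beta(\nabla\ell_{s+1}+E)+O(1)$. Under (II), for $s\geq2$, it increases by $\beta(\ell_1-\nabla\ell_s+E)+O(1)$. If $s\leq1$ we use (I), and then $|\nabla\ell_{s+1}|\leq C\sqrt{\log n}$ by (G4). Otherwise we have $\ell_1\leq C\sqrt{\log n}$, and we choose between (I) and (II) using
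\[
\min\{\nabla\ell_{s+1},-\nabla\ell_s\}\leq-u_s\leq(\log n)^{17/20}.
\]
By (G1) we have $|E|\leq C\sqrt{\log n}$ for at least $c\alpha$ values of $v$. For each of these $w(\xi')\geq w(\xi)\exp(-C(\log n)^{17/20})$.

We can recover $\xi$ and $v$ from $\xi'$, the value of $s$ and the choice of (I) or (II). Hence the configurations under consideration have total probability at most
\[
\frac{2(D+1)}{c\alpha}\exp\big(C(\log n)^{17/20}\big)\longrightarrow0. \qedhere
\]
\end{proof}

\subsection{Local equilibrium in the core}

Let $J_x=\{x,x+2,\ldots,x+2\lceil n^{1/4}\rceil\}$.

\begin{lemma}\label{lem:blocks}
There is an event $\GG'\subseteq\GG$, with probability tending to $1$, on which every $x$ in the core satisfies
\begin{align}
\frac1{|J_x|}\sum_{v\in J_x}\ee^{\beta(\pm2u_v-1)}\geq1-n^{-0.02}\ \text{ for both signs},\qquad
\max_{v\in J_x}|\Lambda(x,v)|\leq n^{-0.03}. \label{eq:blocks}
\end{align}
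\end{lemma}

We prove this by freezing every second local time. All the $o(1)$ terms below are deterministic and uniform. On $\GG$ we have $\ell_x=n^{1/2+o(1)}$ and $m_x=n^{1/2+o(1)}$ whenever $d(x)\geq D/4$.

Fix $R$, $s$ and $t$, and fix sites $a$ and $a'=a+2r$ with $d(a),d(a')\geq D/4$ and $r\geq n^{0.3}$. Call the sites $a+1,a+3,\ldots,a'-1$ \emph{free}, and let $\mathcal F$ record $R$, $s$, $t$ and the local times at all other sites. Then $\mathcal F$ determines $X_a$ and $X_{a'}$. Set
\[
Y=\max\{|X_a|,|X_{a'}|,n^{1/8}\},\qquad\Xi=rn^{-1/4}+Y+Y^3n^{-1/2}.
\]
At a free site $x$, the frozen neighbours determine whether $u_x$ lies in $\ZZ$ or in $\ZZ+\frac12$. Let $\mathbf P$ be the law under which these $u_x$ are independent, with weights proportional to $\ee^{-\beta u^2}$ on the relevant set. In both cases the law is symmetric.

\begin{claim}\label{claim:frozen}
If $Y\leq n^{0.26}$, then for every event $B$ defined in terms of the free $u_x$,
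\[
\ex_n\Big[\exp\Big(c\sum_{a<x<a'}\frac{X_x^2}{\ell_x}\Big)\one_{B\cap\GG}\ \Big|\ \mathcal F\Big]\leq\mathbf P(B)\exp\big(n^{o(1)}\,\Xi\big).
\]
\end{claim}

\begin{proof}[Proof of Claim]
Call a choice of the free $u_x$ \emph{admissible} if their sum has the value required for length $n$ and all the resulting crossing numbers are positive. With respect to $\mathbf P$, the conditional law has density proportional to
\[
W=\exp\Big(-\sum_{a<x<a'}b_x\Big)\one_{\{\text{admissible}\}}.
\]
Let $\bar\ell_x=\ell_x-u_x$ at free sites and $\bar\ell_x=\ell_x$ at frozen sites, and put $W_0=\prod_{a<x<a'}(2\pi\bar\ell_x)^{-1/2}$. This is $\mathcal F$-measurable. We may assume that the frozen data are compatible with $\GG$. Then $\bar\ell_x=n^{1/2+o(1)}$, and $\sum_{x\text{ free}}(\ell_{x+1}-\ell_{x-1})^2\leq n^{1/2+o(1)}$.

On $\GG$ we have $\sum|u_x|\leq C\sqrt{RH}\leq n^{1/2+o(1)}$. So \eqref{eq:b} gives
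\[
W\leq W_0\exp\Big(n^{o(1)}-c\sum_{a<x<a'}\frac{X_x^2}{\ell_x}\Big)\quad\text{on }\GG .
\]
It remains to show that the $\mathbf P$-mean of $W$ is at least $W_0\exp(-n^{o(1)}\Xi)$. By \eqref{eq:basic}, the values $X_{a+2j}$ are within $O(1)$ of the walk
\[
V_j=X_a-4\sum_{x\text{ free},\ x<a+2j}u_x,\qquad0\leq j\leq r,
\]
and at a free site $|X_x|\leq|\ell_{x+1}-\ell_{x-1}|+|X_{x-1}|+|X_{x+1}|+O(1)$.

We ask $V$ to behave as follows. It first makes $O(Y)$ prescribed bounded steps which bring it to within $O(1)$ of $0$. It then stays in $[-n^{1/8},n^{1/8}]$. It ends with $O(Y)$ prescribed bounded steps which bring it exactly to the final value required by the length. To estimate the middle stage, split it into blocks of $\lfloor cn^{1/4}\rfloor$ steps. By Kolmogorov's inequality and symmetry, with probability at least $\frac14$ the walk moves by at most $\frac12n^{1/8}$ during a block and its net displacement does not point away from $0$. Hence the whole event has $\mathbf P$-probability at least $\exp(-CY-Crn^{-1/4})$.

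On this event every $X_x$ and $u_x$ is $O(n^{0.27})$, so the choice is admissible. Moreover
\[
\sum_{a<x<a'}X_x^2+\sum_{x\text{ free}}|u_x|\leq C(Y^3+rn^{1/4})+n^{1/2+o(1)} .
\]
By \eqref{eq:b} we get $W\geq W_0\exp(-n^{o(1)}\Xi)$ on this event, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Under $\mathbf P$ the variables $\ee^{\beta(\pm2u_v-1)}$ are positive, with mean $1$ and second moment $\ee^{2\beta}$. So if $J_x$ consists of free sites, the usual lower tail bound for independent non-negative variables shows that the first condition in \eqref{eq:blocks} fails with $\mathbf P$-probability at most $\exp(-cn^{0.21})$.

We apply Claim \ref{claim:frozen}, Markov's inequality and a union bound over $a$, $a'$ and $x$. This gives an event $\GG'\subseteq\GG$, with probability tending to $1$, on which every pair $(a,a')$ as above with $Y\leq n^{0.26}$ satisfies the following.
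\begin{itemize}
\item[(a)] $\sum_{a<x<a'}X_x^2/\ell_x\leq n^{o(1)}\Xi$.
\item[(b)] If $\Xi\leq n^{0.18}$, the first condition in \eqref{eq:blocks} holds for every block $J_x$ of free sites.
\end{itemize}

We use these statements twice. By (G1) we have $\sum X_x^2\leq n^{1+o(1)}$. So we can choose $a\in[D/4,D/2]$ and $a'\in[R-D/2,R-D/4]$ with $Y\leq n^{1/4+o(1)}$. Then $\Xi\leq n^{1/4+o(1)}$, and (a) gives
\[
\sum_{d(x)>D/2}X_x^2\leq n^{3/4+o(1)} .
\]
Now let $x$ lie in the core. The improved bound lets us choose $a<x<a'$, with the opposite parity to $x$ and at distances between $n^{0.4}$ and $2n^{0.4}$ from it, such that $Y\leq n^{0.175+o(1)}$. Then $\Xi\leq n^{0.175+o(1)}$, and (b) gives the first condition in \eqref{eq:blocks}. For $v\in J_x$, (a) and the Cauchy--Schwarz inequality give
\[
|G(x,v)|\leq C\sum_{y=x}^v\frac{|X_y|}{\ell_y}\leq\big(n^{1/4-1/2+o(1)}\,n^{0.175}\big)^{1/2}=n^{-0.0375+o(1)} .
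\]
Finally $|\ell_v-\ell_x|\leq C\sqrt{n^{1/4}H}\leq n^{3/8+o(1)}$, so $|\log(\ell_v/\ell_x)|\leq n^{-1/8+o(1)}$. This proves the second condition.
\end{proof}

\subsection{The conditional law of the starting point}

\begin{lemma}\label{lem:conditional}
As $n\longrightarrow\infty$, in $\QQ_n$-probability,
\[
\sum_{x\equiv t+n\ (\mathrm{mod}\ 2)}\Big|\QQ_n(s=x\mid\ell,t)-\frac2Rf\Big(\frac xR\Big)\Big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Fix a value of $R$ allowed by (G2). For $x$ in the core, let $y=y(x)$ be whichever of $\lfloor R/2\rfloor$ and $\lfloor R/2\rfloor+1$ has the parity of $x$. Put $\varepsilon_x=(\log n)^{-1/2}\log(R/d(x))$. By (G3), on $\GG$ we have $\sigma(x',y')\leq C\varepsilon_x$ for all $x'\in J_x$ and $y'\in J_y$. For each fixed $C$, dominated convergence gives
\begin{align}
\frac1R\sum_{x\in\text{core}}\big(\ee^{C\varepsilon_x}-1\big)\longrightarrow0. \label{eq:eps}
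\end{align}

Suppose that $J_x$ and $J_y$ are disjoint, and let $\xi\in\GG'$. Write $\xi^{x',y'}$ for the result of transferring one unit from $x'\in J_x$ to $y'\in J_y$. By \eqref{eq:transfer} and the second part of \eqref{eq:blocks},
\[
w(\xi^{x',y'})\geq w(\xi)\,\ee^{-2\Lambda(x,y)-C\varepsilon_x-o(1)}\,\ee^{\beta(2u_{x'}-1)}\,\ee^{\beta(-2u_{y'}-1)} .
\]
Average over $x'$ and $y'$ using the first part of \eqref{eq:blocks}, and sum over $\xi$. Each transfer is injective and preserves both $n$ and $R$. Repeating the argument with $x$ and $y$ exchanged, we obtain
\begin{align}
\ex_n\big[\ee^{\pm2\Lambda(y,x)}\one_{\GG'}\mid R\big]\leq(1+o(1))\,\ee^{C\varepsilon_x}. \label{eq:twosided}
\end{align}
If $J_x$ and $J_y$ meet then $\Lambda(y,x)=o(1)$ on $\GG'$, and \eqref{eq:twosided} still holds. Now $(\ee^\Lambda-1)^2\leq\ee^{2\Lambda}+\ee^{-2\Lambda}-2$. Combining \eqref{eq:eps} with \eqref{eq:twosided} and averaging over $R$ gives
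\begin{align}
\ex_n\Big[\one_{\GG'}\,\frac1R\sum_{x\in\text{core}}\big(\ee^{\Lambda(y(x),x)}-1\big)^2\Big]\leq o(1)+2\big(1-\QQ_n(\GG')\big)\longrightarrow0. \label{eq:L2}
\end{align}

Let $\xi\in\GG'$ have $s$ in the core, and let $x$ be a site of the core with the parity of $s$, which is that of $t+n$. Then $\xi^{[x]}$ is a configuration, and $\QQ_n(s=x\mid\ell,t)$ is proportional to $w(\xi^{[x]})$. We apply \eqref{eq:move} to $\xi^{[y]}$. Its crossing numbers differ from those of $\xi$ by at most $1$, which changes $G(y,x)$ by $O(\varepsilon_x)$. Hence
\[
\frac{w(\xi^{[x]})}{w(\xi^{[y]})}=\sqrt{\frac{\ell_x}{\ell_y}}\;\ee^{\Lambda(y,x)+O(\varepsilon_x)} .
\]
By (G2) we have $\sqrt{\ell_x/\ell_y}=\frac\pi4f(x/R)+o(1)$ uniformly in $x$. So \eqref{eq:eps}, \eqref{eq:L2} and the Cauchy--Schwarz inequality show that
\[
\frac1R\sum_{x\in\text{core},\ x\equiv s}\Big|\frac{w(\xi^{[x]})}{w(\xi^{[y]})}-\frac\pi4f\Big(\frac xR\Big)\Big|\longrightarrow0
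\]
in probability. By Lemma \ref{lem:core}, the conditional probability that $s$ lies outside the core also tends to $0$ in probability. Normalising completes the proof.
\end{proof}

Lemma \ref{lem:conditional} shows that $s/R$ converges in law to $U$ and is asymptotically independent of $t/R$. Since $w$ is symmetric in $s$ and $t$, the pair $(s/R,t/R)$ converges in law to $(U,U')$. The original path has minimum $-s$, maximum $R-s$ and endpoint $t-s$, and $R/(\rho\alpha)\longrightarrow1$ in probability by (G2). Theorem \ref{thm:main} follows. \hfill$\square$

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

Since $S_n=t-s$, Lemma \ref{lem:conditional} shows that the law of $S_n$ is within $o(1)$ in total variation of
\[
k\longmapsto\ex_n\Big[\frac2Rf\Big(\frac{t-k}R\Big)\one_{\GG}\Big],\qquad k\equiv n\pmod2 .
\]
This vanishes for $|k|>2\rho\alpha$. The translates of $f$ are uniformly bounded and equicontinuous, $R=(1+o(1))\rho\alpha$ on $\GG$, and $t/R$ converges in law to $U'$. So the expression equals $\frac2{\rho\alpha}\big(g(k/(\rho\alpha))+o(1)\big)$ uniformly in $k$. This proves the first statement.

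For the second, note that $|S_n|\leq R$. We have $R\leq2\rho\alpha$ on $\GG$ and $R\leq C\alpha\log n$ on $\Sh_{1/2}$. Lemmas \ref{lem:shape} and \ref{lem:regular} therefore give
\[
\ex_n\big[S_n^2\one_{\GG^c}\big]\leq C\alpha^2(\log n)^2\ee^{-c\lambda}+n^2\ee^{-c\alpha\log n}=o(\alpha^2).
\]
By Theorem \ref{thm:main} and bounded convergence, $\ex_n(S_n^2)/(\rho\alpha)^2\longrightarrow2\,\mathrm{Var}(U)=\frac18$. Finally, $\rho^2/8=\sqrt{9\beta/8}$. \hfill$\square$

\section{A wider framework}\label{sec:window}

We end by asking how much extra repulsion is needed before the ends of the path begin to separate. The discussion in this section is heuristic, and we do not prove its conclusion.

For odd $m$ we have $\kappa(m)=\Gamma(\frac{m+1}2)^2$. For even $m$, $\kappa(m)$ exceeds this expression by a factor $1+\frac1{2m}+O(m^{-2})$. So we expect the ends to have a joint weight close to
\[
\sqrt{\ell_s\ell_t}\,\exp\Big(\sum_{x\text{ between }s\text{ and }t}\frac1{2\ell_x}\Big).
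\]
The exponential factor is trivial at the critical point, and it first matters when the width and the height of the profile are comparable. Take $\beta-\gamma=\tau n^{-1}\log n$. A flat profile of height $h$ then costs about $(\beta-\gamma)h+\frac{\log n}{4h}$ per step. This is least when $h=\sqrt{n/(4\tau)}$, and the width of the profile is then $4\tau h$.

\begin{conjecture}
Fix $\gamma,\tau>0$ and let $\beta=\gamma+\tau n^{-1}\log n$. Then $R/\sqrt n\longrightarrow2\sqrt\tau$ in probability, and $(s/R,t/R)$ converges in law to the density on $[0,1]^2$ proportional to $\ee^{2\tau|u-u'|}$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BSW} R. Bauerschmidt, G. Slade and B. C. Wallace. Four-dimensional weakly self-avoiding walk with contact self-attraction. \emph{J. Stat. Phys.} 167 (2017), 317--350.

\bibitem{BB} I. Benjamini and N. Berestycki. Random paths with bounded local time. \emph{J. Eur. Math. Soc.} 12 (2010), 819--854.

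\bibitem{BKM} E. Bolthausen, W. K\"onig and C. Mukherjee. Mean-field interaction of Brownian occupation measures II: a rigorous construction of the Pekar process. \emph{Comm. Pure Appl. Math.} 70 (2017), 1598--1629.

\bibitem{BS} E. Bolthausen and U. Schmock. On self-attracting $d$-dimensional random walks. \emph{Ann. Probab.} 25 (1997), 531--572.

\bibitem{GH} A. Greven and F. den Hollander. A variational characterization of the speed of a one-dimensional self-repellent random walk. \emph{Ann. Appl. Probab.} 3 (1993), 1067--1099.

\bibitem{HK} R. van der Hofstad and A. Klenke. Self-attractive random polymers. \emph{Ann. Appl. Probab.} 11 (2001), 1079--1115.

\bibitem{HKK} R. van der Hofstad, A. Klenke and W. K\"onig. The critical attractive random polymer in dimension one. \emph{J. Stat. Phys.} 106 (2002), 477--520.

\bibitem{dH} F. den Hollander. \emph{Random Polymers}. Lecture Notes in Mathematics 1974, Springer, 2009.

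\bibitem{Knight} F. B. Knight. Random walks and a sojourn density process of Brownian motion. \emph{Trans. Amer. Math. Soc.} 109 (1963), 56--86.

\bibitem{Mottram} E. Mottram. A universal exponent for Brownian entropic repulsion. arXiv:1411.6943 (2014).

\bibitem{Schmock} U. Schmock. Convergence of the normalized one-dimensional Wiener sausage path measures to a mixture of Brownian taboo processes. \emph{Stochastics Stochastics Rep.} 29 (1990), 171--183.

\end{thebibliography}

\end{document}
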